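# On the Critical Temperature of Ising Models without Translation Symmetry on Hexagonal and Other Planar Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract:** The critical point is determined for a family of planar Ising ferromagnets that need not be periodic in any direction. Their couplings are elementary functions of a height function, which is restricted only by inequalities. The layered triangular and honeycomb models are special cases. For arbitrary ferromagnetic couplings on a half-plane, the critical temperature is given by an exact min–max formula.

PACS-numbers: 05.50.+q, 64.60.Cn, 75.10.Hk

&nbsp;

According to Harris [1] and Luck [2], the effect of a random or aperiodic modulation on a phase transition depends on how strongly the couplings fluctuate within a correlation length. A test of this picture on a lattice model starts from the position of its critical point. For a periodic planar Ising model that position is the root of an algebraic equation attached to the unit cell [3,4]. Without a unit cell, exact answers have depended on some other special structure.

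One such structure is self-duality [5], and another is translation invariance along layers [6]. A third is geometric. Baxter's couplings on isoradial graphs are critical [7,8], and Lis [9] extended this to circle patterns. The most general results of this type concern Chelkak's s-embeddings [10], which are tilings by tangential quadrilaterals built from a complex solution of the Kadanoff–Ceva fermion equations [11]. Crossing estimates hold on them under Lipschitz and non-degeneracy conditions [12,13]. When lengths and angles are uniformly bounded, these estimates and the method of [9] identify the critical temperature (see [12]). Near-critical random couplings have been treated by deforming the embedding [14]. These results start from an embedding that obeys one equation per quadrilateral, and it is not known in general when an infinite weighted graph has a suitable one [12].

On the triangular and honeycomb lattices the homogeneous model was solved by Houtappel [15]. Iglói and Lajkó [16] expressed the criticality condition for an arbitrary period of layers as a product over the layers, by locating a crossing of transfer matrix eigenvalues. Other striped models on these lattices lead to Lyapunov exponents [17]. Such calculations need a Fourier transform along the layers, and they fail when the couplings also vary non-periodically within a layer.

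In the present paper we remove this restriction. We construct couplings from an essentially free real function on the vertices and faces of a planar lattice, with a sequence of layers superimposed on it. We prove that the sign of one average over the layers decides whether the model is below, at or above its critical temperature (Theorem 1). We then show that on a half-plane the same local expressions determine the critical temperature of every ferromagnet (Theorem 2). Finally we specialize to the hexagonal lattices.

Our height function is the primitive of a squared fermion, introduced by Smirnov [18] and studied on general graphs in [10]. A comparison principle for two exact solutions is Proposition 2.11 of [10], and Lis [9] used a null vector to prove order at low temperature. We add a version of the comparison principle for inequalities, and turn it into bounds on spin correlations in both phases. As a result one real solution suffices, and no embedding is needed.

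Let $G$ be the graph of a locally finite tiling of the plane in which each face is bounded by a simple cycle. The spins sit on the vertices and have weight $\exp(\sum_e K_e\sigma_e)$, where $\sigma_e$ is the product of the spins at the ends of $e$ and $0<K_e<\infty$. We write $m_v$ for the infinite-volume magnetization with plus boundary conditions. For $K=\beta J$ we put $\beta_c=\inf\{\beta:m_v>0\}$.

We use the Griffiths inequalities [19]: correlations increase with the couplings, and $\langle\sigma_u\sigma_{u'}\rangle\ge\langle\sigma_u\sigma_v\rangle\langle\sigma_v\sigma_{u'}\rangle$. In particular, positivity of $m_v$ does not depend on $v$. We also use a consequence of the GHS inequality [20]: in fields $B_v\ge0$ the magnetization at $u$ is at most $\sum_vB_v\langle\sigma_u\sigma_v\rangle$, with the correlations taken in zero field.

We call both vertices and faces *sites*, and an incident pair $(v,f)$ a *corner*. A *height function* is a real function $Q$ on the sites with $Q(v)\ge Q(f)$ at every corner. The *amplitude* of the corner is $\sqrt{Q(v)-Q(f)}$. A site is *flat* if all its amplitudes vanish.

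The two ends and the two faces of an edge $e$ form its *quad*. For a site $x$ of the quad, let $x'$ be the opposite site, let $p,q$ be the amplitudes of the two corners of the quad at $x$, and put

$$d=\begin{cases}Q(x')-Q(x)&x\text{ a vertex},\\ Q(x)-Q(x')&x\text{ a face}.\end{cases}\tag{1}$$

We say that $e$ *leaves* $x$ if $d>0$. In that case we define

$$\tau=\frac{p+q}{\sqrt{p^2+d}+\sqrt{q^2+d}}=\tanh\frac{\theta_1+\theta_2}{2},\qquad \sinh\theta_1=\frac p{\sqrt d},\quad \sinh\theta_2=\frac q{\sqrt d}.\tag{2}$$

Two couplings are attached to the edge:

$$\tanh K_e^+=\tau\ \text{ at the vertex it leaves},\qquad e^{-2K_e^-}=\tau\ \text{ at the face it leaves}.\tag{3}$$

We set $K_e^+=\infty$ if its ends have equal heights, and $K_e^-=0$ if its faces do. If $e$ leaves a vertex, then in terms of the angles there the amplitudes at the two faces add up to $\sqrt d\,e^{\theta_1}$ and $\sqrt d\,e^{\theta_2}$. So $2K_e^\pm=|\theta_1\pm\theta_2|$, and $K_e^-\le K_e^+$ always holds.

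A *frame* for $Q$ assigns to each edge a *base*, which is a site that the edge leaves and at which $p+q>0$. Every site must be the base of at least one edge. We put $K_e[Q]=K_e^+$ if the base is a vertex and $K_e[Q]=K_e^-$ if it is a face.

We can now define the models. Let $h$ be a framed height function that is *uniform*, meaning that for some constant $A\ge1$

$$h(v)-h(f)\le A\ \text{ at every corner},\qquad d\ge1/A,\ \ p+q\ge1/A\ \text{ at the base of every edge}.\tag{4}$$

Let $g$ be a measurable real function with

$$|g(s)-g(t)|\le A\ \text{ for }|s-t|\le1,\qquad \lim_{t\to\pm\infty}g(t)/t=\delta.\tag{5}$$

We take

$$J=K[Q],\qquad Q=\varphi(h),\qquad \varphi'=e^{g},\tag{6}$$

with the frame of $h$. The level lines of $h$ play the role of layers, and $g$ modulates them. Our aim is to show that $\beta_c-1$ has the sign of $\delta$.

First we compare height functions with given couplings $K$. We call $Q$ a *supersolution*

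- at a vertex, if $K_e\le K_e^+$ for every edge leaving it;
- at a face, if it is flat or $K_e\le K_e^-$ for some edge leaving it.

We call $Q$ a *subsolution*

- at a face, if $K_e\ge K_e^-$ for every edge leaving it;
- at a vertex, if it is flat or $K_e\ge K_e^+$ for some edge leaving it.

These properties are unchanged by increasing affine maps of $Q$. A framed $Q$ has both of them everywhere for $K=K[Q]$, and the "some edge" condition at $x$ is met by any edge based at $x$.

To restate the conditions, let $w=\tanh K_e$ if $x$ is a vertex and $w=e^{-2K_e}$ if $x$ is a face. Put

$$\Phi(p,q)=\kappa^2(p^2+q^2)+2\lambda\kappa\,pq,\qquad \lambda=\tfrac12(w^{-1}+w),\quad\kappa=\tfrac12(w^{-1}-w).\tag{7}$$

Since $p^2+\Phi=(\lambda p+\kappa q)^2$, we have $\tau=w$ exactly when $d=\Phi$. The "every edge" conditions therefore say that $d\le\Phi$ for all edges at $x$. The "some edge" conditions say that $d>0$ and $d\ge\Phi$ for one of them. Note that $\Phi$ is strictly increasing in $p$ and in $q$. The following lemma holds on finite and infinite connected plane graphs alike.

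**Lemma 1.** *Let $U$ be a finite proper subset of the sites. Suppose that, for the same couplings, $Q_1$ is a subsolution and $Q_2$ a supersolution on $U$. If $Q_1\le Q_2$ outside $U$, then $Q_1\le Q_2$ everywhere.*

Suppose instead that $Q_1-Q_2$ has a positive maximum, attained on $M\subset U$. Let $M'$ be the part of $M$ where $Q_1$ is largest.

At a vertex $x\in M'$, each amplitude of $Q_1$ is at least that of $Q_2$. If $x$ were not flat for $Q_1$, some edge would have $d_1>0$ and $d_1\ge\Phi_1\ge\Phi_2\ge d_2$. Then $x'$ would lie in $M$ and be higher than $x$, which is impossible.

At a face $x\in M'$, each amplitude of $Q_2$ is at least that of $Q_1$. If $x$ were not flat for $Q_2$, some edge would have $d_2>0$ and $d_2\ge\Phi_2\ge\Phi_1\ge d_1$. Maximality gives $d_1\ge d_2$, so $\Phi_1=\Phi_2>0$. The two functions then have the same $p$ and $q$, and one of these is positive. The vertex of that corner lies in $M$ and is higher than $x$, which is again impossible.

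Thus every site of $M'$ is flat for both functions, and all sites sharing a corner with it belong to $M'$. By connectedness $M'$ contains every site. This contradiction proves the lemma.

Next we attach a height function to an arbitrary finite ferromagnet. Let $H$ be a finite connected plane graph whose faces are bounded by simple cycles, and let $b$ be a vertex on a face $o$. For a dual path $\gamma$ from $o$ to $f$, the disorder variable [11] is $\mu_\gamma=\prod_{e\in\gamma}e^{-2K_e\sigma_e}$, with edges counted modulo two.

A current is an integer-valued function $\mathbf n\ge0$ on the edges, with weight $\prod_eK_e^{\mathbf n_e}/\mathbf n_e!$. Its sources are the vertices where its total is odd. The switching lemma [20,21] states that, when summing a function of $\mathbf n_1+\mathbf n_2$, the sources $\{v,b\}$ may be removed from both currents if one requires instead that $\mathbf n_1+\mathbf n_2$ connect $v$ to $b$. Let $\mathbf n$ be the sum of two independent sourceless currents, and let $\mathcal C$ be its cluster at $b$. Since $\mu_\gamma$ reverses the couplings on $\gamma$, we get

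$$\langle\sigma_v\sigma_b\mu_\gamma\rangle^2=\mathbb E\big[\mathbf 1_{v\in\mathcal C}\,(-1)^{\sum_{e\in\gamma}\mathbf n_e}\big],\qquad \langle\sigma_v\sigma_b\rangle^2=\mathbb P(v\in\mathcal C).\tag{8}$$

The edges of $\mathcal C$ with odd current form an even subgraph. Let $\omega(f)=\pm1$ according as $\gamma$ crosses this subgraph an even or odd number of times. This sign does not depend on $\gamma$. For $v\notin\mathcal C$, let $\omega(v)$ be the common value of $\omega$ on the faces at $v$. For $v\in\mathcal C$, let $\omega(v)=0$.

The remaining odd edges form an even subgraph that avoids $\mathcal C$. It cannot separate two faces touching $\mathcal C$, and $o$ is such a face. For a corner $(v,f)$, the random variable in the first formula of (8) is therefore $\omega(f)-\omega(v)$. Hence

$$Q_H(x)=1-\mathbb E\,\omega(x)\quad\text{satisfies}\quad Q_H(v)-Q_H(f)=\langle\sigma_v\sigma_b\mu_\gamma\rangle^2.\tag{9}$$

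This is a form of the relation between the nesting field and the dimer height function found by Duminil-Copin and Lis [22]. We have $Q_H(o)=0$ and $Q_H(b)=1$. From (8) and (9),

$$\langle\sigma_v\sigma_b\rangle^2\le Q_H(v)\le\langle\sigma_v\sigma_b\rangle^2+Q_H(f).\tag{10}$$

Also, $\omega(f)=-1$ requires an edge of $\gamma$ to lie in $\mathcal C$, and $\mathbb E\,\mathbf n_e=2K_e\langle\sigma_e\rangle\le2K_e$. With $v_e$ an end of $e$, this gives

$$Q_H(f)\le2\sum_{e\in\gamma}\min\big(2K_e,\langle\sigma_{v_e}\sigma_b\rangle^2\big).\tag{11}$$

Now take a site $x\ne b,o$ with edges $e_1,\dots,e_k$ in cyclic order. We claim that there are numbers $z_0,\dots,z_k$ such that $|z_{i-1}|,|z_i|$ are the amplitudes $p,q$ of $e_i$, and

$$d_i=\kappa_i^2(z_{i-1}^2+z_i^2)-2\lambda_i\kappa_iz_{i-1}z_i,\qquad z_k=-z_0.\tag{12}$$

If $x$ is a vertex, let $\gamma_0$ be a shortest dual path from $o$ to a face at $x$, and start the numbering at that face. Let $\gamma_i$ continue $\gamma_0$ across $e_1,\dots,e_i$, and put $z_i=\langle\sigma_x\sigma_b\mu_{\gamma_i}\rangle$. Flipping $\sigma_x$ shows that $z_k=-z_0$. Expanding $e^{-2K\sigma_e}=\cosh2K-\sigma_e\sinh2K$ on $e_i$ shows that $y=\langle\sigma_{x'}\sigma_b\mu_{\gamma_{i-1}}\rangle$ equals $\lambda_iz_{i-1}-\kappa_iz_i$.

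If $x$ is a face, let $\gamma$ be a shortest dual path from $o$ to $x$, and number the edges so that it enters through $e_k$. Let $e_i$ join $v_{i-1}$ to $v_i$. Put $z_i=\langle\sigma_{v_i}\sigma_b\mu_\gamma\rangle$ for $i<k$, and $z_k=-z_0$. The same expansion shows that $y=\langle\sigma_{v_{i-1}}\sigma_b\mu_{\gamma+e_i}\rangle$ equals $\lambda_iz_{i-1}-\kappa_iz_i$. For $i=k$ a factor is removed from $\mu_\gamma$, which accounts for the sign of $z_k$.

In both cases (9) gives $d_i=y^2-z_{i-1}^2$, which is (12).

By (12), $d_i\le\Phi$ for every $i$. Unless all $z_i$ vanish, there is an $i$ with $z_{i-1}z_i\le0$ and not both factors zero, and there $d_i=\Phi>0$. So (12) makes a function both a subsolution and a supersolution at $x$. Comparison with the constants by Lemma 1 gives $0\le Q_H\le1$. Together with Lemma 1, these facts yield our two basic inequalities on the infinite lattice.

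**Lemma 2.** *Let $Q$ be a framed height function on $G$, and let the couplings be $K[Q]$. If $Q>0$ everywhere, then in every finite subgraph with free boundary conditions*

$$\langle\sigma_u\sigma_v\rangle^2\le Q(u)/Q(v).\tag{13}$$

*If $Q$ is bounded above, then at every corner*

$$m_v^2\ge\frac{Q(v)-Q(f)}{\sup Q-Q(f)}.\tag{14}$$

For (13), let $H$ be the part of $G$ on and inside a simple cycle surrounding the subgraph, and let $o$ be its outer face. Starting at $v$, repeatedly follow an edge based at the current vertex. The height increases strictly, so this path $P$ reaches the cycle. We stop it there, at $b$. Replace the couplings on $P$ by a large number $N$, and extend $Q_H$ by zero outside $H$.

Let $U$ consist of the inner faces of $H$ and its vertices not on $P$. The extended $Q_H$ is a subsolution on $U$. At a vertex of the cycle this holds because the "some edge" condition is inherited from $H$, while flatness in $H$ means $Q_H=0$ there. The function $Q/Q(v)$ is a supersolution on $U$, because the altered edges are neither incident to vertices of $U$ nor based at faces. Outside $U$ we have $Q_H\le Q/Q(v)$, since $Q\ge Q(v)$ on $P$.

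Lemma 1 and (10) now give $\langle\sigma_u\sigma_b\rangle^2\le Q(u)/Q(v)$. As $N\to\infty$ we have $\langle\sigma_v\sigma_b\rangle\to1$, and the Griffiths inequalities give (13).

For (14), normalize $Q(f)=0$ and $\sup Q=1$. Let $W$ be the set of vertices inside a large simple dual cycle. Form $H$ by identifying all other vertices to one vertex $b$ and discarding the edges between them. Then $\langle\sigma_v\sigma_b\rangle$ is the magnetization in $W$ with plus boundary conditions. Starting at $f$, repeatedly cross an edge based at the current face, until the dual cycle is reached at a face $o$. On this dual path $\gamma$ we have $Q\le0$. Replace the couplings on $\gamma$ by $1/N$, and extend $Q_H$ by one outside $H$.

Let $U$ consist of $W$ and the faces of $H$ not on $\gamma$. The extended $Q_H$ is a supersolution on $U$, since the faces on the dual cycle inherit the "some edge" condition or are flat at height one. The function $Q$ is a subsolution on $U$, because the altered edges are neither sides of faces of $U$ nor based at vertices. Outside $U$ we have $Q\le Q_H$. By Lemma 1, (10) and (11),

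$$Q(v)\le\langle\sigma_v\sigma_b\rangle^2+4|\gamma|/N.$$

Restoring the original couplings only increases the correlation. Letting $N\to\infty$ and then enlarging $W$ proves (14).

We return to the models (6). Assume that the degrees and face sizes of $G$ are bounded, and that its balls grow at most polynomially. Below, $c$ and $C$ are positive constants that depend only on $A$ and on the bound for degrees and face sizes.

At the base $x$ of an edge, the numbers $d,p^2,q^2$ of $Q$ are integrals of $e^g$ over intervals of length at most $A$ with one end at $h(x)$. By (4) and (5),

$$c\le d\,e^{-g(h(x))}\le C,\qquad c\le\theta_1+\theta_2\le C,\qquad c\le J_e\le C.\tag{15}$$

Let $Q_\varepsilon$ be obtained by replacing $g(t)$ with $g(t)+\varepsilon t$, so that $\delta$ becomes $\delta+\varepsilon$. Take $\varepsilon>0$ small, and divide $d,p^2,q^2$ by $e^{\varepsilon h(x)}$, which does not affect the angles.

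If $x$ is a vertex, the interval for $d$ lies above $h(x)$ and has length at least $1/A$, while the other two intervals lie below $h(x)$. Each $\sinh\theta_i$ is therefore multiplied by a factor between $e^{-C\varepsilon}$ and $e^{-c\varepsilon}$. If $x$ is a face, the intervals change sides and the factor lies between $e^{c\varepsilon}$ and $e^{C\varepsilon}$. In both cases (3) and (15) show that the coupling decreases by an amount between $c\varepsilon$ and $C\varepsilon$. The same computation applies to $-\varepsilon$, and so

$$(1-C\varepsilon)J\le K[Q_\varepsilon]\le(1-c\varepsilon)J,\qquad(1+c\varepsilon)J\le K[Q_{-\varepsilon}]\le(1+C\varepsilon)J.\tag{16}$$

Suppose that $\delta<0$. Then $\varphi$ is bounded above. Every vertex has a corner of positive amplitude, so (14) gives $m_v>0$ at $\beta=1$. Thus $\beta_c\le1$.

Suppose that $\delta>0$, and fix $\beta<1$ and a vertex $u$. Write $g(t)=\delta t+r(t)$ and $r_n=\sup_{|t|\le n}|r(t)|$, so that $r_n=o(n)$. Define $\tilde g$ by keeping $r$ on $[-n,n]$ and continuing it as a constant on either side. It satisfies the first condition in (5) with $3A$ in place of $A$. The positive function $\tilde Q=\int_{-\infty}^he^{\tilde g}$ obeys

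$$|\log(\delta\tilde Q)-\delta h|\le r_n.$$

Its couplings equal $J$ on all edges at vertices with $|h|\le n-A$.

Inequality (13) for $\tilde Q$ gives decay across the layers. To obtain decay along them, let $\psi(v)$ be the graph distance from $u$, and let $\psi(f)$ be the minimum of $\psi$ over the vertices of $f$. For $0<\eta<1$, the function $Q'=\tilde Qe^{\eta\psi}$ is again a height function.

On a quad with base $x$, the function $\psi$ varies by at most $C$, and (15) gives $\tilde Q\le Ce^{2r_n}\delta^{-1}d$. After division by $e^{\eta\psi(x)}$, the four heights of $Q'$ thus differ from those of $\tilde Q$ by at most $C\eta e^{2r_n}\delta^{-1}d$. The angles change by at most $C(\eta e^{2r_n}/\delta)^{1/2}$, provided this quantity is small. We choose

$$\eta=c\,(1-\beta)^2\,\delta\,e^{-2r_n}.$$

The frame is then a frame for $Q'$, and $K[Q']\ge\beta K[\tilde Q]$.

Consider the couplings $\beta J$ in the finite set $\Lambda=\{v:|h(v)|\le n-A,\ \psi(v)\le R\}$, with free boundary conditions. We apply (13) to $\tilde Q$, with the two points in either order, and also to $Q'$. The first application, and then the product of the two, give

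$$\langle\sigma_u\sigma_v\rangle\le e^{-\delta|h(u)-h(v)|/2+r_n},\qquad\langle\sigma_u\sigma_v\rangle\le e^{-\eta\psi(v)/4+r_n}.\tag{17}$$

Take $R=\lceil n/\eta\rceil=e^{o(n)}$. By polynomial growth, $\Lambda$ has $e^{o(n)}$ vertices. A vertex of $\Lambda$ with a neighbour outside it has $|h|\ge n-2A$ or $\psi=R$, so its correlation with $u$ is exponentially small in $n$. By the GHS inequality, $m_u$ is at most $C$ times the sum of these correlations, which tends to zero. Thus $\beta_c\ge1$.

We apply these two conclusions to $Q_{\pm\varepsilon}$ and use (16). If $\delta=0$, we get $1-C\varepsilon\le\beta_c\le1+C\varepsilon$ for every small $\varepsilon$. If $\delta\ne0$, we take $\varepsilon<|\delta|$ and get $\beta_c\ge1+c\varepsilon$ for $\delta>0$ and $\beta_c\le1-c\varepsilon$ for $\delta<0$.

For $g=0$ the argument is quantitative. If $1<\beta\le2$, take $\varepsilon=c(\beta-1)$ with $K[Q_{-\varepsilon}]\le\beta J$, and use (14) for $Q_{-\varepsilon}=-e^{-\varepsilon h}/\varepsilon$. If $\beta<1$, take $\varepsilon=c(1-\beta)$ with $K[Q_\varepsilon]\ge\sqrt\beta\,J$, and use (17) for $Q_\varepsilon$ with $\sqrt\beta$ in place of $\beta$. Here $r_n=0$, so $n$ and $R$ can be arbitrarily large. We have proved the following.

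**Theorem 1.** *Let $G$ have bounded degrees, bounded face sizes and polynomial growth, and let $J$ be given by (4)–(6). Then $\beta_c>1$ if $\delta>0$, $\beta_c=1$ if $\delta=0$, and $\beta_c<1$ if $\delta<0$. If $g=0$, then for all vertices, with free boundary conditions in the second bound,*

$$m_v^2\ge c(\beta-1)\quad(1<\beta\le2),\qquad\langle\sigma_u\sigma_v\rangle\le e^{-c(1-\beta)^3\operatorname{dist}(u,v)}\quad(\beta<1).\tag{18}$$

The case $g=0$ contains the s-embeddings with uniformly bounded lengths and angles, and hence all periodic critical models [10, Lemma 2.3]. Indeed, after multiplication by a generic phase, the real part of the complex fermion has no zeros and satisfies (12) at every site. Its square is the increment of a height function $h$. Each coupling equals $K^+$ or $K^-$, and the sign changes in (12) supply a frame. The bounds on lengths and angles keep the largest amplitude of each quad of order one, which gives (4).

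We next take the couplings $J$ as given. Let $G$ tile a closed half-plane, and regard the other half-plane as one more face $o$. The couplings are arbitrary positive numbers, and no bounds on degrees or growth are assumed. We consider height functions with $Q\ge Q(o)=0$, and call $Q$ *proper* if each set $\{Q\le M\}$ is finite. Define

$$\begin{aligned}\overline B(Q)&=\max\Big\{\sup_e\frac{K_e^-}{J_e},\ \ \sup_v\ \min_{e\text{ leaves }v}\frac{K_e^+}{J_e}\Big\},\\ \underline B(Q)&=\min\Big\{\inf_e\frac{K_e^+}{J_e},\ \ \inf_{f\ne o}\ \max_{e\text{ leaves }f}\frac{K_e^-}{J_e}\Big\}.\end{aligned}\tag{19}$$

Flat sites are omitted here, with $\min\emptyset=\infty$ and $\max\emptyset=0$. For couplings $\beta J$, the function $Q$ is a subsolution off $o$ exactly when $\beta\ge\overline B(Q)$. It is a supersolution off $o$ exactly when $\beta\le\underline B(Q)$.

Exhaust the vertices by sets $W_k$ cut off by simple dual cycles through $o$. Identify the remaining vertices to $b$ as before, and let $Q_k$ be the resulting function $Q_H$, extended by one. It is a supersolution at every site other than $o$. It satisfies (12) on $W_k$ and on the faces with all vertices in $W_k$.

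If the magnetization is positive, a subsequence of $Q_k$ converges pointwise. Relation (12) passes to the limit, and (10) shows that the limit is not constant. So there is a bounded non-constant subsolution. If the magnetization vanishes, then $Q_k\to0$ pointwise by (10) and (11). Any subsolution with $0\le Q\le1$ lies below every $Q_k$ by Lemma 1, and is therefore zero.

Now let $Q$ be a proper supersolution, and fix $M$. For large $k$, apply Lemma 1 with $U$ consisting of $W_k$ and the faces with all vertices in $W_k$. It gives $Q_k\le Q/M$. By (10) we get $m_v^2\le Q(v)/M$ for every $M$, so $m_v=0$.

Conversely, suppose that the magnetization vanishes. The sets $\Omega_k=\{x\ne o:Q_k(x)<1\}$ are finite. Passing to a subsequence, we may assume that $Q_{k+1}<1/2$ on all quads meeting $\Omega_k$. Put

$$Y_k=k+2Q_k,\qquad Y(x)=\min\{Y_k(x):x\in\Omega_k\},\qquad Y(o)=0.$$

The function $Y$ is proper because $Y_k\ge k$. Suppose that the minimum at $x$ is attained at $k$. Then $Y\le Y_k$ on all quads at $x$, since any site $y\ne o$ of such a quad outside $\Omega_k$ has $Y(y)\le Y_{k+1}(y)<k+2=Y_k(y)$. Taking $x$ to be a vertex shows that $Y$ is a height function.

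At a vertex $x$, the function $Y$ has $d$ no larger and amplitudes no smaller than $Y_k$. At a face $x$ the opposite holds. In both cases $Y$ inherits the supersolution property from $Y_k$, so a proper supersolution exists. We arrive at an analogue of the Collatz–Wielandt formula for positive matrices.

**Theorem 2.** *For every ferromagnet on a half-plane, the magnetization is positive if and only if there is a bounded non-constant subsolution. It vanishes if and only if there is a proper supersolution. Consequently*

$$\beta_c=\inf_{Q\text{ bounded, non-constant}}\overline B(Q)=\sup_{Q\text{ proper}}\underline B(Q).\tag{20}$$

We now turn to the triangular lattice, drawn with horizontal rows $j\in\mathbb Z$. Between rows $j$ and $j+1$ there are upward triangles $\triangle_j$, downward triangles $\triangledown_j$, and two families of oblique bonds. Take

$$h=j+\xi\ \text{ on row }j,\qquad h=j-\tfrac14+\xi\ \text{ on }\triangledown_j,\qquad h=j-\tfrac34+\xi\ \text{ on }\triangle_j,\tag{21}$$

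where $\xi$ is *any* function on the sites with $|\xi|\le1/10$. Base each bond of one oblique family at its lower end. Base each bond of the other family at its downward triangle, and each horizontal bond at the triangle above it. This is a frame, and (4) holds with $A=4$.

By Theorem 1, the couplings $K[h]$ have $\beta_c=1$ for every $\xi$. There are three free parameters per vertex, as many as there are bonds. Independent $\xi$ give random-bond ferromagnets with finite-range dependence in both directions and an exactly known critical point. One can equally take $\xi$ quasi-periodic in both directions. One can also let $g$ interpolate a two-sided random walk with bounded independent steps, which superimposes layered disorder of McCoy–Wu type. Then, almost surely, $\beta_c=1$ exactly when the steps have mean zero.

To recover the layered models, let the horizontal couplings in row $j$ be $K_j$ and the oblique couplings above it be $K_j'$ and $K_j''$. We assume that all of them lie in a compact subset of $(0,\infty)$, and let the constants $c,C$ depend on this set. Put $\alpha_j=K_j'+K_j''$ and $\alpha_j'=|K_j'-K_j''|$, and define $\rho_j>0$ by

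$$\rho_0=1,\qquad\frac{\rho_{j-1}}{\rho_j}=\frac{e^{2K_j}\sinh\alpha_j}{\cosh\alpha_{j-1}'}.\tag{22}$$

Give row $j$ the height $q_j$, where $q_{j+1}-q_j=\rho_j^2$. Give $\triangle_j$ the height $T_j=q_j-\rho_j^2\sinh^2\alpha_j$, and give $\triangledown_j$ the height $q_j-\rho_j^2\sinh^2\alpha_j'$. Use the frame above, with the stronger oblique family of each layer based at vertices. The oblique bonds then have $2K^\pm=\alpha_j\pm\alpha_j'$, and by (22) the horizontal bonds have $\tau=e^{-2K_j}$. So $K[Q]$ is the given set of couplings. At each base in layer $j$, both $d$ and $(p+q)^2$ are comparable to $\rho_j^2$.

Let $g=2\log\rho_j$ on $[j,j+1)$, with $\varphi(j)=q_j$. To see that $h=\varphi^{-1}(Q)$ is defined and uniform, it remains to show that $T_j$ lies only a bounded number of rows below $q_j$. We have $T_j-T_{j-1}\ge c\rho_j^2$ and $q_j-T_j\le C\rho_j^2$. If $q_i\ge T_j$ with $i<j$, then for $i\le l<j$

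$$C\rho_l^2\ge q_l-T_l\ge T_j-T_{j-1}\ge c\rho_j^2.$$

Summing over $l$ gives $C\rho_j^2\ge q_j-q_i\ge(j-i)(c/C)\rho_j^2$. Hence $j-i$ is bounded, as required.

Suppose that the triples of couplings have a limiting distribution, the same for $j\to\infty$ and $j\to-\infty$, and denote the average over it by a bar. By (22), the condition $\delta=0$ reads

$$\overline{\ \log\frac{e^{2K_j}\sinh(K_j'+K_j'')}{\cosh(K_j'-K_j'')}\ }=0.\tag{23}$$

When all couplings are scaled by $\beta$, the left side increases continuously and strictly from $-\infty$ to $\infty$. Its unique zero is the critical point. For $K_j'=K_j''$ and periodic layers this is eq. (13) of [16], and for a homogeneous lattice it is Houtappel's condition. Here it is proved to mark the onset of magnetization in the infinite non-periodic system.

The honeycomb lattice follows by duality. If $Q$ is framed on $G$, then $-Q$ is framed on the dual graph, with the same bases and the same values of $\tau$. By (3) its couplings $L$ satisfy $\tanh L_e=e^{-2K_e}$. Uniformity is preserved, and $\delta$ changes sign. The negative of (21) therefore gives critical honeycomb models that are non-periodic in both directions. For layered couplings, with $L_j',L_j''$ alternating along the zigzag chains and $L_j$ between the chains, (23) becomes

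$$\overline{\ \log\frac{\tanh L_j\,\sinh(L_j'+L_j'')}{\cosh(L_j'-L_j'')}\ }=0.\tag{24}$$

This contains eq. (15) of [16].

We close by noting the limits of these results. Theorem 1 describes critical couplings parametrically. It does not give a closed formula for arbitrary prescribed couplings in the whole plane, and it does not decide whether the magnetization vanishes at $\beta_c$ itself. Theorem 2 covers arbitrary couplings but concerns a half-plane. For the whole plane it gives, by the Griffiths inequalities, an upper bound on $\beta_c$.
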